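# Allele frequencies identify phylogenetic networks of any complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phylogenetic networks are known to be identifiable only within restricted classes, such as level-1 or certain galled tree-child networks, and usually only in semidirected form. We prove that allele frequencies at unlinked sites need no such restriction. We work under the network multispecies coalescent, with infinite-sites mutation and one population size per edge. Among all networks with generic population sizes, the folded frequency spectra of pairs of taxa determine the rooted network and all of its parameters. The network may have any level, nodes of high degree, stacked hybrid nodes and parallel edges. Its divergence times and inheritance probabilities are arbitrary. A finite sample per taxon suffices for networks of bounded size, which gives a distance between generic metric networks. For almost all parameters on a binary network, we also show that any other binary network with the same spectra, generic or not, has more hybrid nodes.

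## I. Introduction

The ancestry of populations that split and mix is described by a phylogenetic network, also called an admixture graph. Before networks are estimated or compared, one needs to know which of their features leave a trace in the data. For the most studied data summaries the root does not [4], [5], which led Maxfield, Xu and Ané [1] to develop a theory of semidirected networks. Building on [2], they showed that counting paths from edges to leaves separates tree-child semidirected networks. This has since been extended to binary orchard networks [3]. They also called for dissimilarities that account for edge lengths and inheritance probabilities. Behind this work lies the question of which networks the data themselves can separate.

The known answers concern narrow classes. Level-1 networks are identifiable, up to some features of short cycles, from several data types [4]–[10]. Beyond level 1, there are results for triangle-free strongly tree-child networks of level 2 [11] and for a class of galled tree-child networks [12]. For general networks only coarser features are known to be identifiable, such as the tree of blobs [13] or the presence of reticulation [9]. See [14] for a recent survey.

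In population genetics, networks are routinely fitted to the joint site frequency spectrum, which counts sites by their allele counts in each taxon [15]–[17]. They are also fitted to its second moments, the $f$-statistics, which often leave many networks in contention [18]. Identifiability from allele counts is understood in simple cases. For one population, arbitrary size histories are not identifiable [19], but Bhaskar and Song [20] proved that piecewise constant ones are. RoyChoudhury [21] treated population trees. To our knowledge, no general result is available once populations mix.

In this work, we prove that two networks with generic population sizes and the same spectra are isomorphic as rooted networks, with the same parameters (Theorem 1). No bound on their size is needed in advance. We use only two taxa at a time, and only folded spectra, so neither an outgroup nor the ancestral allele is required. The result holds with or without a molecular clock, and also covers instantaneous pulses of gene flow. We then obtain a distance between generic metric networks from finite samples (Theorem 2). Finally, we show that the true network is almost always the unique simplest explanation of its spectra, even among non-generic competitors (Theorem 3).

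General networks have no cherries or small blobs to support an induction, so our proof is global. The spectrum is a polynomial in the quantities $e^{-t}$, where $t$ runs over edge lengths in coalescent units. Its exponents are triangular numbers, a classical fact [22], [23] that is also central to [20]. With $k$ genomes, the polynomial has degree of order $k^2$ but at most $k$ distinct exponents per variable. We use this sparsity to show that two networks with equal spectra have linearly related edge lengths. The arithmetic of triangular numbers then forces this relation to match their edge-to-leaf paths, which are the paths counted in [1], and finally their edges. The first step borrows the growth function of a convex body from pluripotential theory [24], and its conclusion is in the spirit of Laurent's theorem on subvarieties of tori [25]. We prove it directly.

## II. Basic definitions for population graphs

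We follow [1] for terminology on directed acyclic graphs (DAGs). Here a *network* is a finite DAG with one root, in which every node of out-degree 1 is hybrid. Its leaves have in-degree 1 and are bijectively labeled by a set $\mathcal L$ of taxa. Parallel edges are allowed. Each edge represents a population, and it is convenient to make populations the vertices.

**Definition 1 (population graph).** A *population graph* $G$ is a finite DAG with at least two vertices, one root $\rho$, and leaves bijectively labeled by $\mathcal L$, such that:

- **(P1)** each arc $(u,v)$ is the only directed path from $u$ to $v$;
- **(P2)** if $u$ has exactly one child, then this child has another parent.

Its vertices are called *populations*. They form a set $V$, and we write $V^\circ=V\setminus\{\rho\}$. A population is *admixed* if it has several parents.

By (P1) the children of $\rho$ are not admixed, so by (P2) there are at least two of them.

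Every network $N$ gives a population graph. Its populations are the edges of $N$ and one extra edge $\rho$ entering the root. There is an arc from $u$ to $v$ when edge $u$ ends where edge $v$ begins. Property (P1) holds because $N$ is acyclic, and (P2) because nodes of out-degree 1 are hybrid. We can recover $N$, since its non-leaf nodes correspond to the distinct sets of parents of populations in $V^\circ$. Dated models with instantaneous pulses are also population graphs. There, each arc joins a population ending at some date to one starting at that date, which gives (P1).

From now on, a *path* is a directed path in $V^\circ$ that ends at a leaf. We identify it with its set $P$ of populations, and write $\mathbf 1_P\in\mathbb Z^{V^\circ}$ for its indicator vector. These vectors generate $\mathbb Z^{V^\circ}$, whose unit vectors are denoted $e_v$. The *top* of a path is its first population. A path is *full* if its top is a child of $\rho$. By (P1), a path contained in another is a final segment of it.

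**Definition 2 (metric graph, generic).** A *metric graph* $M$ is a population graph with:

- a mutation-scaled size $\theta_v>0$ for each $v\in V$;
- a duration $\tau_v>0$, in expected mutations, for each $v\in V^\circ$;
- an inheritance probability $\gamma_{uv}>0$ for each arc, with $\sum_u\gamma_{uv}=1$ for each $v\in V^\circ$.

The *drift length* of $v\in V^\circ$ is $t_v=2\tau_v/\theta_v$, and $q_v=e^{-t_v}$. We set $t_\rho=\infty$. We call $M$ *generic* if the numbers $\theta_v$ ($v\in V$) and $q_v$ ($v\in V^\circ$) are algebraically independent over $\mathbb Q(\gamma,\tau)$. Isomorphisms of metric graphs preserve leaf labels and parameters.

We write $\gamma(P)$ for the product of $\gamma$ over the arcs of a path $P$. On the full paths to a leaf $x$, this is the law of the route taken by one lineage from $x$. These values therefore sum to 1. They also determine each $\gamma_{uv}$ with $v$ on such a path, as a conditional probability.

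**Lemma 1.** *For every $G$, $\gamma$ and $\tau$, almost every $\theta$ gives a generic metric graph.*

*Proof.* The functions $\theta_v$ and $\exp(-2\tau_v/\theta_v)$ of $\theta$ are algebraically independent over $\mathbb R$. Each of the countably many nonzero polynomials over $\mathbb Q(\gamma,\tau)$ thus gives a nonzero analytic function of $\theta$, whose zero set is null. ∎

Let $Z_u$ be the frequency of an allele at the end of population $u$. Within $u\in V^\circ$, the frequency starts at $\sum_w\gamma_{wu}Z_w$. It then follows, for time $t_u$ and independently of other populations, the Wright–Fisher diffusion with generator $\mathcal A=\frac12z(1-z)\frac{d^2}{dz^2}$.

For a polynomial $\varphi$ in the leaf frequencies $(z_x)_{x\in\mathcal L}$, let $\varphi_v(z)$ be its expected value when $Z_v=z$ and $Z_u=0$ for all $u\ne v$ that do not descend from $v$.

**Definition 3 (test polynomial, spectrum).** A *test polynomial* is a rational polynomial $\varphi$ in at most two of the $z_x$, which vanishes at $0$ and is unchanged when every $z_x$ is replaced by $1-z_x$. The *spectrum* of $M$ is the linear form on test polynomials
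$$\Xi(\varphi)=\sum_{v\in V}\frac{\theta_v}{2}\int_0^{t_v}\bigl(e^{\sigma\mathcal A}\varphi_v\bigr)'(0)\,d\sigma. \tag{1}$$

This is the usual diffusion form of the network multispecies coalescent with independent inheritance and infinite-sites mutation [15], [17]. Indeed, $(e^{\sigma\mathcal A}z^j)'(0)$ is the probability that $j$ lineages have merged into one by time $\sigma$, and a lineage in $v$ mutates at rate $\theta_v/2$.

To relate $\Xi$ to data, sample $n$ genomes from each of two taxa $x$ and $y$, and let
$$B_{ij}=\binom ni\binom nj z_x^i(1-z_x)^{n-i}z_y^j(1-z_y)^{n-j}.$$
The expected *folded joint spectrum* $\xi^n_{xy}$ has entries $\Xi(B_{ij}+B_{n-i,n-j})$, for $(i,j)\neq(0,0),(n,n)$. Knowing it is equivalent to knowing $\Xi$ on test polynomials in $z_x,z_y$ of degree at most $n$ in each variable. For $x=y$, we let $\xi^n_{xx}$ be the one-taxon analogue.

For example, take the network with one leaf below two parallel hybrid edges. Its populations are $\rho$, two children $1$ and $2$ of $\rho$, and their common child $x$. Writing $\gamma_i=\gamma_{ix}$, its expected heterozygosity $\Xi(2z_x(1-z_x))$ is
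$$\theta_x(1-q_x)+q_x\Bigl[\sum_{i=1}^2\gamma_i^2\bigl(\theta_i(1-q_i)+\theta_\rho q_i\bigr)+2\gamma_1\gamma_2(\tau_1+\tau_2+\theta_\rho)\Bigr].$$

## III. Properties of frequency spectra

Throughout, $k\ge4$ is an even integer. Implied constants may depend on the metric graphs but not on $k$. Let $\lambda_j=\binom j2$ be the triangular numbers, and let $\lambda(j)=(\lambda_{j_v})_v$ for a vector $j$.

We have $\mathcal Az^i=\lambda_i(z^{i-1}-z^i)$. Let $p_0=1$, $p_1=z$, and for $j\geq2$ let $p_j$ be the monic polynomial of degree $j$ with $\mathcal Ap_j=-\lambda_jp_j$. We write $[p_j]g$ for the coefficient of $p_j$ in $g$. Comparing coefficients gives $p_j(0)=0$ for $j\ge1$ and, for $1\le i\le j$,
$$[z^i]p_j=\prod_{l=i}^{j-1}\frac{\lambda_{l+1}}{\lambda_l-\lambda_j},\qquad [p_i]z^j=\prod_{l=i+1}^{j}\frac{\lambda_l}{\lambda_l-\lambda_i}. \tag{2}$$
For $j\ge2$, uniqueness gives $p_j(1-z)=(-1)^jp_j(z)$. So $p_k(z_x)$ and $p_k(z_x)p_k(z_y)$ are test polynomials. By integration by parts and (2),
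$$\kappa_j:=\frac{p_j'(0)}{2\lambda_j}=\int_0^1p_j(z)\frac{dz}{z}\neq0\qquad(j\geq2).$$
The eigenvalue equation also gives
$$p_k=(z-\tfrac12)^k-\frac{k(k-1)}{8(2k-3)}(z-\tfrac12)^{k-2}+\cdots,$$
from which
$$[p_{k-1}]\,p_k(cz)=\frac k2c^{k-1}(c-1),\qquad [p_{2k-2}]\,p_k^2=\frac{-k^2}{4(2k-3)(4k-3)}. \tag{3}$$

Since $[p_1]\varphi_\rho=\varphi_\rho(1)-\varphi_\rho(0)=0$, integrating in (1) gives
$$\Xi(\varphi)=\sum_{v\in V}\theta_vA_v(\varphi)+\sum_{v\in V^\circ}\tau_v[p_1]\varphi_v,\qquad A_v(\varphi)=\sum_{j\ge2}\kappa_j\bigl(1-q_v^{\lambda_j}\bigr)[p_j]\varphi_v, \tag{4}$$
with $q_\rho=0$. To compute $\varphi_v$, we eliminate the proper descendants $u$ of $v$ one at a time, children before parents, by substituting
$$p_j(Z_u)\longmapsto q_u^{\lambda_j}\,p_j\Bigl(\sum_w\gamma_{wu}Z_w\Bigr). \tag{5}$$
Thus $\Xi(\varphi)$ is the value of a rational polynomial at $a=(\gamma,\theta,\tau)$ and $q=(q_v)_{v\in V^\circ}$. We call $s$ an *exponent* of such an expression if the coefficient of $q^s$ is nonzero at the actual value of $a$.

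**Definition 4 (history).** Let $m_x$ be the degree of $\varphi$ in $z_x$. A *history* for $\varphi$ is a pair $(j,\nu)$ of nonnegative integer vectors, indexed by $V^\circ$ and by the arcs, such that
$$j_x\le m_x\ \ (x\in\mathcal L),\qquad j_u\le\sum_v\nu_{uv}\ \ (u\in V^\circ\setminus\mathcal L),\qquad \sum_w\nu_{wu}\le j_u\ \ (u\in V^\circ).$$

Every history has a family of *routes*. These are full paths, $m_x$ of them ending at each $x$, of which at least $j_u$ contain $u$ and at least $\nu_{wu}$ use each arc $(w,u)$ with $w\ne\rho$. They are built upward from the leaves: if at least $j_u$ routes reach $u$, we can send at least $\nu_{wu}$ of them to each parent $w$.

**Lemma 2.** *For every test polynomial $\varphi$,*
$$\Xi(\varphi)=\sum_{(j,\nu)}L_{j,\nu}(\theta,\tau)\,\gamma^\nu q^{\lambda(j)},$$
*where the sum is over histories and each $L_{j,\nu}$ is a rational linear form. For $\varphi=p_k(z_x)$, the coefficients of these forms have absolute values, and a common denominator, at most $e^{O(k\log k)}$.*

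*Proof.* In (5), record the index $j=j_u$ and the power $\nu_{wu}$ of $\gamma_{wu}Z_w$. At the population $v$ of (4), take $j_v=j$ for the term $-\kappa_jq_v^{\lambda_j}$. Set all remaining entries to 0. Degrees do not increase, so this is a history.

For $\varphi=p_k(z_x)$, each coefficient is a sum of $k^{O(1)}$ products of boundedly many factors. Each factor is a multinomial coefficient, a $\kappa_j$, or a number from (2). As $2(\lambda_l-\lambda_i)=(l-i)(l+i-1)$, the numbers in (2) have absolute value at most $(k!)^2$ and denominators dividing $k!\,(2k)!$. The bounds follow. ∎

The next lemma lists the exponents that we will need.

**Lemma 3.** *Let $P$ be a path from $v$ to the leaf $x$.*

1. *The coefficient of $q^{\lambda_k\mathbf 1_P}$ in $A_v(p_k(z_x))$ is $-\kappa_k\gamma(P)^k$. If $P$ is full, its coefficient in $\Xi(p_k(z_x))$ is $\kappa_k(\theta_\rho-\theta_v)\gamma(P)^k$.*
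2. *If $v$ is admixed and $u$ is a parent of $v$, then $\lambda_k\mathbf 1_P+\lambda_{k-1}e_u$ is an exponent of $A_u(p_k(z_x))$.*
3. *Suppose that $v\ne w$ are non-admixed children of $u$, and let $Q$ be a path from $w$ to a leaf $y$. Let $\varphi=p_k(z_x)p_k(z_y)$ if $x\neq y$, and $\varphi=p_{2k}(z_x)$ otherwise. Put*
$$s_k=\lambda(k\mathbf 1_P+k\mathbf 1_Q)=\lambda_k(\mathbf 1_P+\mathbf 1_Q)+k^2\mathbf 1_{P\cap Q}.$$
*If $u\ne\rho$, then $s_k+\lambda_{2k}e_u$ and $s_k+\lambda_{2k-2}e_u$ are exponents of $A_u(\varphi)$. If $u=\rho$, then $s_k$ is an exponent of $A_\rho(\varphi)$.*

*Proof.* On terms of top total degree, (5) acts by $Z_u^j\mapsto q_u^{\lambda_j}(\sum_w\gamma_{wu}Z_w)^j$, which has positive coefficients.

First let $\varphi=p_k(z_x)$. The coefficient of $q^{\lambda_k(\mathbf 1_P-e_v)}$ in $[p_k]\varphi_v$ is $\gamma(P)^k$, because all $k$ routes must follow $P$. This gives the first claim of part 1.

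Let $u$ be a parent of $v$. By (P1), no other parent of $v$ descends from $u$. We may therefore eliminate $v$ last when computing $\varphi_u$. The coefficient of $q^{\lambda_k\mathbf 1_P}$ in $\varphi_u(z)$ is then $\gamma(P)^kp_k(\gamma_{uv}z)$. If $v$ is admixed, part 2 follows from (3). If $u=\rho$, only $A_v$ and $A_\rho$ involve $q_v$ in (4), and the rest of part 1 follows.

For part 3, eliminate $v$ and $w$ last. Just before this, the polynomial has total degree at most $2k$. So the factor $q_v^{\lambda_k}q_w^{\lambda_k}$ can only come from its monomial $Z_v^kZ_w^k$, which has top degree. All contributions to this monomial are positive, and one of them sends $k$ routes along $P$ and $k$ along $Q$. Hence the coefficient of $q^{s_k}$ in $\varphi_u(z)$ is a positive multiple of $p_k(z)^2$. We conclude by $[p_{2k}]p_k^2=1$ and (3) if $u\neq\rho$, and by $\int_0^1p_k^2\,dz/z>0$ if $u=\rho$. ∎

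A real sequence indexed by the even integers $k\geq4$ is *near-triangular* if its distance to the set of triangular numbers is bounded.

**Lemma 4.** *Let $c$ be a real number.*

1. *If $0\le c\le1$ and $c\lambda_k$ is near-triangular, then $c\in\{0,1\}$.*
2. *If $ck^2$ is near-triangular, then $c=0$.*
3. *No nonconstant affine function of $k$ is near-triangular.*
4. *No four distinct triangular numbers are in arithmetic progression.*

*Proof.* We use $8\lambda_j+1=(2j-1)^2$. In part 1, if $c>0$ then $\sqrt c\,(2k-1)$ is within $o(1)$ of an odd integer. Comparing $k$ and $k+2$ shows that $4\sqrt c$ is an even integer. The value $\sqrt c=\frac12$ gives half-integers, so $c=1$.

In part 2, clearly $c\geq0$. If $c>0$, then $\sqrt{8c}\,k$ is within $o(1)$ of an odd integer, which cannot hold at both $k$ and $2k$.

Part 3 holds because the gaps between triangular numbers are unbounded. Part 4 follows from the theorem of Fermat and Euler that no four distinct squares are in arithmetic progression [26]. ∎

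## IV. Exponents and paths

Until Theorem 1, we fix generic metric graphs $M$ and $M'$ on $\mathcal L$ with the same spectrum. Primes denote objects attached to $M'$. Every statement also holds with $M$ and $M'$ exchanged.

Part IV-A shows that the drift lengths of the two graphs are linearly related. Part IV-B shows that the inheritance probabilities of $M'$ can be treated as constants with respect to $q$. Part IV-C then compares exponents to recover the graph.

### A. Drift lengths

Let $F_{x,k}(\alpha,Y)$ be the rational polynomial given by Lemma 2, so that $F_{x,k}(a,q)=\Xi(p_k(z_x))$. Let $S_k$ consist of $0$ and the exponents of $\Xi(p_k(z_x))$ for all $x\in\mathcal L$. The polytope $\lambda_k^{-1}\operatorname{conv}(S_k)$ lies in the unit cube.

This polytope contains $\mathbf 1_P$ for every path $P$. Indeed, the coefficient of $q^{\lambda_k\mathbf 1_P}$ is an affine function of $\theta$ over $\mathbb Q(\gamma,\tau)$. It is nonconstant by Lemma 3(1), and hence nonzero by genericity.

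In this part, we restrict $k$ to a subsequence along which these polytopes converge in the Hausdorff metric to a convex body $\Pi$, and those of $M'$ to $\Pi'$. Both bodies have nonempty interior. Let $h(\omega)=\max_{s\in\Pi}\langle s,\omega\rangle$, and define $h'$ likewise.

The *locus* of a point is the smallest algebraic set defined over $\overline{\mathbb Q}$ that contains it. It is irreducible. Open sets are taken in the usual complex topology unless stated otherwise. We first need a standard estimate of Liouville type.

**Lemma 5.** *Let $U$ be a nonempty open subset of the locus $X$ of $a$. Let $c_k$ be integer polynomials of degree $O(k)$, with coefficients of size at most $e^{O(k\log k)}$ and with $c_k(a)\ne0$. Then $\sup_U|c_k|\ge e^{-O(k\log k)}$.*

*Proof.* By Noether normalization, $\mathbb Q[a]$ is integral over $\mathbb Q[b]$ for some algebraically independent $b_1,\dots,b_l\in\mathbb Q[a]$. Take an integer $K\geq1$ such that each $Ka_i$ is integral over $\mathbb Z[b]$. The norm of $K^{\deg c_k}c_k(a)$ from $\mathbb Q(a)$ to $\mathbb Q(b)$ is then a nonzero polynomial $N_k\in\mathbb Z[b]$.

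If $\beta\in\mathbb C^l$ has algebraically independent coordinates, then
$$N_k(\beta)=\prod_\iota K^{\deg c_k}c_k(\iota a),$$
where $\iota$ runs over the $[\mathbb Q(a):\mathbb Q(b)]$ embeddings of $\mathbb Q(a)$ in $\mathbb C$ that send $b$ to $\beta$. Such $\beta$ are dense. By integrality, $|\iota a|$ is at most a fixed power of $2+|\beta|$, so $N_k$ has degree $O(k)$.

The map $b:X\to\mathbb C^l$ is finite and $\dim X=l$, so $b(U)$ contains a ball. The top-degree coefficients of $N_k$ are integers and are unchanged by translation. Cauchy's inequality thus gives a point $\beta$ as above in this ball, with $|N_k(\beta)|\ge e^{-O(k)}$.

A point of $U$ over $\beta$ defines a homomorphism $\mathbb Q[a]\to\mathbb C$. It is injective on $\mathbb Q[b]$, hence injective by integrality. This point is therefore one of the $\iota a$. All other factors of the product are at most $e^{O(k\log k)}$, and the bound follows. ∎

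Let $\mathbb T=(\mathbb C^*)^{V^\circ}$. Let $W$ be the locus of $(a,q,a',q')$ among points $(\alpha,Y,\alpha',Y')$ with $Y\in\mathbb T$ and $Y'\in\mathbb T'$. As the spectra agree, $F_{x,k}(\alpha,Y)=F'_{x,k}(\alpha',Y')$ on all of $W$.

**Lemma 6.** *At every point of $W$, with logarithms taken coordinatewise,*
$$h(\log|Y|)=h'(\log|Y'|). \tag{6}$$

*Proof.* It suffices to show that $h(\log|Y|)$ equals
$$\inf_U\ \limsup_k\ \frac1{\lambda_k}\log\max\Bigl(1,\ \max_x\sup_U|F_{x,k}|\Bigr), \tag{7}$$
where $U$ runs over neighborhoods of the point in $W$. Indeed, (7) is the same for $M$ and $M'$.

Coefficients that vanish at $a$ vanish on $X$. The others are locally at most $e^{O(k\log k)}$ by Lemma 2. So (7) is at most $h(\log|Y|)$.

Conversely, $W$ projects dominantly to $X\times\mathbb T$, because $q$ is algebraically independent over $\mathbb Q(a)$. The image of $U$ therefore contains a nonempty open product $U_1\times U_2$. Fix $Y_1\in U_2$, and let $s$ be an exponent of $F_{x,k}$, with coefficient $c(\alpha)$. By Lemmas 2 and 5, some $\alpha\in U_1$ has $|c(\alpha)|\ge e^{-O(k\log k)}$. The operator
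$$\prod_{v\in V^\circ}\ \prod_{\substack{1\le i\le k\\ \lambda_i\ne s_v}}\frac{Y_v\,\partial/\partial Y_v-\lambda_i}{s_v-\lambda_i}$$
maps $F_{x,k}(\alpha,Y)$ to $c(\alpha)Y^s$. It has order only $O(k)$, and its denominators are nonzero integers. Cauchy's estimates, in logarithmic coordinates around $Y_1$, give
$$|Y_1^s|\le e^{O(k\log k)}\sup_U|F_{x,k}|.$$
We maximize over $s\in S_k$ and use $k\log k=o(\lambda_k)$. This shows that the upper limit in (7) is at least $h(\log|Y_1|)$. As $U$ shrinks, $Y_1$ tends to $Y$. ∎

For a rational vector $s$, we write $q^s=e^{-\langle t,s\rangle}$.

**Proposition 7.** *There is a linear isomorphism $\Phi:\mathbb Q^{V'^\circ}\to\mathbb Q^{V^\circ}$ such that $q'^{\,s}=q^{\Phi s}$ for all $s$.*

*Proof.* Let $\Gamma$ be the Zariski closure of the projection of $W$ to $\mathbb T\times\mathbb T'$. It is irreducible and dominates both factors. By continuity, (6) holds on $\Gamma$.

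On a fiber of $\Gamma\to\mathbb T$, (6) bounds the monomial $Y'^{\,\mathbf 1_{P'}}$ for each path $P'$ of $G'$. A bounded constructible subset of $\mathbb C$ is finite, and the vectors $\mathbf 1_{P'}$ generate the lattice. So the fiber is finite. By symmetry, $\dim\Gamma=|V^\circ|=|V'^\circ|$.

Both projections are thus local biholomorphisms on a nonempty Zariski open subset of $\Gamma$. The torus $\{|Y_v|=1\text{ for all }v\}$ is Zariski dense in $\mathbb T$, so this subset has a point over some $Y_0$ in that torus. Near this point, $\Gamma$ is given by $Y=Y_0e^\zeta$ and $Y'=e^{\psi(\zeta)}$, with $\psi$ biholomorphic near $0$. Equation (6) becomes
$$h(\operatorname{Re}\zeta)=h'(\operatorname{Re}\psi(\zeta)). \tag{8}$$

We claim that $\psi$ maps purely imaginary vectors to purely imaginary vectors. Let $\zeta_0$ be purely imaginary and put $\omega'=\operatorname{Re}\psi(\zeta_0)$. For small $z\in\mathbb C$, let $\zeta(z)=\psi^{-1}(\psi(\zeta_0)+z\omega')$. By (8),
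$$h(\operatorname{Re}\zeta(z))=(1+\operatorname{Re}z)\,h'(\omega'),$$
which is harmonic in $z$. Take $s_0$ in the interior of $\Pi$. Then $h(\operatorname{Re}\zeta(z))-\langle s_0,\operatorname{Re}\zeta(z)\rangle$ is harmonic, vanishes at $z=0$, and is at least a positive multiple of $|\operatorname{Re}\zeta(z)|$. By the minimum principle it vanishes identically. So $\operatorname{Re}\zeta(z)=0$, the holomorphic map $\zeta(z)$ is constant, and $\omega'=0$ as claimed.

The derivative $J$ of $\psi$ at a purely imaginary $\zeta_0$ is therefore real. Apply (8) at $\zeta_0+\varepsilon\omega$ with $\omega$ real, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $h(\omega)=h'(J\omega)$, that is, $\Pi=J^{\mathsf T}\Pi'$.

Let $E(\omega)$ be the average of $\langle s,\omega\rangle^2$ over $s\in\Pi$, and define $E'$ likewise. These are positive definite quadratic forms, and $E'(J\omega)=E(\omega)$ whatever $\zeta_0$ is. On purely imaginary vectors, $\psi$ is thus a local isometry between Euclidean spaces, and hence affine. By analyticity, $\psi(\zeta)=\psi(0)+J\zeta$ near $0$, with $J$ constant.

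Each $Y'_f$ is algebraic over $\mathbb C(Y)$ on $\Gamma$. Exponentials of distinct linear forms in $\zeta$ are linearly independent, so each row $J_f$ of $J$ is rational. For some integer $K\geq1$, we get identities $Y_f'^{\,K}=c_fY^{KJ_f}$ with $|c_f|=1$. They hold on an open subset of $\Gamma$, hence on all of $\Gamma$. At the positive point $(q,q')$ they force $c_f=1$. We take $\Phi=J^{\mathsf T}$. ∎

### B. Inheritance probabilities

We cannot yet compare coefficients of $q$ in the two spectra, because $a'$ might depend algebraically on $q$.

Choose a maximal set of coordinates of $a'$ that is algebraically independent over $\mathbb Q(a,q)$. Let $C\subset\mathbb C$ be the algebraic closure of the field generated by this set and $a$. Then $q$ is algebraically independent over $C$, and $a'$ is algebraic over $C(q)$. The numbers $q^s$, for $s\in\mathbb Q^{V^\circ}$, form a basis over $C$ of a ring $\mathcal R\subset\mathbb C$. Each element of $\mathcal R$ thus has well-defined exponents. For $\Xi(\varphi)$, they are the exponents defined in Section III for $M$.

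Let $\omega\in\mathbb R^{V^\circ}$ have coordinates linearly independent over $\mathbb Q$, and give $q^s$ the *degree* $\langle\omega,s\rangle$. Consider the formal series $\sum c_sq^s$ over $C$ in which every nonempty set of exponents has an element of largest degree. These Hahn series form a field. It is algebraically closed, because $C$ is algebraically closed and the exponent group is divisible [27]. The inclusion of $\mathcal R$ in this field therefore extends to an embedding of $\mathcal R[a']$. Each nonzero element of $\mathcal R[a']$ then has a leading term and a degree.

**Proposition 8.** *All inheritance probabilities of $M'$ lie in $C$. Moreover, let $P'$ be a full path of $G'$ to $x$, and choose $\omega$ as above with $\langle\omega,\Phi e_f\rangle$ positive for $f\in P'$ and negative otherwise. Then for all large $k$, the leading coefficient of $\Xi(p_k(z_x))$ is $c_0\kappa_k\gamma'(P')^k$, with $c_0\neq0$ independent of $k$.*

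*Proof.* Such an $\omega$ exists because $\Phi$ is invertible. Put $g=\gamma'(P')$, and expand $\Xi(p_k(z_x))$ by Lemma 2 in $M'$. By Lemma 3(1), the histories with $j=k$ on $P'$ contribute
$$T_k=\kappa_k\,\eta\,g^k\,q'^{\,\lambda_k\mathbf 1_{P'}}.$$
Here $\eta$ is a difference of two population sizes, and is nonzero by genericity.

For any other history, let $r=\max_{f\in P'}(k-j_f)\ge1$. All but at most $|P'|r$ of its routes equal $P'$. Ignoring arcs from the root, which have $\gamma'=1$, we get $\nu=O(r)$ on arcs outside $P'$. Definition 4 then gives $\nu=k-O(r)$ on the arcs of $P'$. Hence $\deg\gamma'^\nu\le k\deg g+O(r)$.

The degree of $L'_{j,\nu}(\theta',\tau')$ is bounded above, and $\lambda_k-\lambda_{k-r}\ge r(k-1)/2$. So the term of this history has degree at most $\deg T_k-\varepsilon rk+O(r)$, for a fixed $\varepsilon>0$. Therefore
$$\deg\bigl(\Xi(p_k(z_x))-T_k\bigr)-\deg T_k\longrightarrow-\infty. \tag{9}$$

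Write $g=cq^b(1+g_1)$ and $\eta=c_0q^{b_0}(1+\eta_1)$, where $g_1$ and $\eta_1$ have only terms of negative degree. Suppose that $g_1\neq0$, with leading term $c_1q^s$. For fixed $i$, the coefficient of $q^{is}$ in $(1+\eta_1)(1+g_1)^k$ is a polynomial in $k$ with leading term $c_1^ik^i/i!$. It is nonzero for large $k$.

Taking $i=0,1,2,3$ and using (9), we find that $\Xi(p_k(z_x))$ has four exponents in arithmetic progression, with difference $s\neq0$. But Lemma 2 for $M$ says that all their coordinates are triangular. This contradicts Lemma 4(4).

So each $\gamma'(P')$ has the form $cq^b$, with $c\in C$ and $b$ depending on $P'$. The weights of the full paths to $x$ sum to 1. By linear independence, those with a given $b\ne0$ sum to 0. As they are positive real numbers, there are none. Hence every $\gamma'(P')$ lies in $C$, and so does every inheritance probability, being a ratio of sums of these weights. The last claim now follows from (9). ∎

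### C. Recovering a population graph

The parameters $\theta'$ and $\tau'$ may still depend on $q$. They enter the spectrum linearly, so they can only move exponents by a bounded amount. The next two lemmas make this precise.

**Lemma 9.** *For each nonzero $\Delta\in\mathcal R$ there is a constant $B$ with the following property. Let $A$ be a polynomial in $q'$ over $C$ whose exponents have triangular coordinates, and let $s$ be one of them. Then $\Delta A\in\mathcal R$ has an exponent within distance $B$ of $\Phi s$.*

*Proof.* Express all exponents in terms of $q'$, and let $b$ bound the absolute values of the coordinates of the exponents of $\Delta$. Partition the triangular numbers into one finite initial block and singletons, at mutual distances greater than $2b$. Group the terms of $A$ according to the blocks containing their coordinates.

The exponents in each group form a set of bounded diameter. The products of $\Delta$ with distinct groups share no exponent, and each product is nonzero. The group containing $s$ gives the required exponent. ∎

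**Lemma 10.** *There is a constant $B$ such that, for every $f\in V'^\circ$, test polynomial $\varphi$ and exponent $s$ of $A'_f(\varphi)$, the vector $\Phi s$ is within $B$ of $\lambda(j)$ for some history $(j,\nu)$ for $\varphi$ in $G$.*

*Proof.* As $M'$ is generic, there is a derivation $\delta$ of $\mathbb C$ with $\delta\theta'_f=1$ that vanishes on $\gamma'$, $\tau'$, $q'$ and the other coordinates of $\theta'$. By Proposition 7 it vanishes on $q$. Applying it to $\Xi'(\varphi)=\Xi(\varphi)$ gives
$$A'_f(\varphi)=\sum_i\delta(a_i)\,\partial_i\Xi(\varphi).$$
Here $\partial_i\Xi(\varphi)\in\mathcal R$ is the formal derivative, with respect to $a_i$, of the expansion in Lemma 2. Its exponents have the form $\lambda(j)$.

By Proposition 8, $A'_f(\varphi)\in\mathcal R$. Apply a fixed projection of $\mathbb C$ onto the fraction field of $\mathcal R$, linear over that field, and clear denominators. We obtain
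$$\Delta A'_f(\varphi)=\sum_i\Delta_i\,\partial_i\Xi(\varphi),$$
where $\Delta\ne0$ and the $\Delta_i$ are elements of $\mathcal R$ independent of $\varphi$. Each exponent on the right is within bounded distance of some $\lambda(j)$, and Lemma 9 concludes. ∎

**Proposition 11.** *$\Phi$ is a permutation matrix, induced by an isomorphism from $G'$ to $G$ that preserves leaf labels.*

*Proof.* We first show that $\Phi$ maps paths to paths. Let $P'$ be a path of $G'$ to $x$. By Lemmas 3(1) and 10, $\lambda_k\Phi\mathbf 1_{P'}$ is within $B$ of $\lambda(j)$, for a history for $p_k(z_x)$ in $G$. As $0\le j_v\le k$, Lemma 4(1) shows that $\Phi\mathbf 1_{P'}$ is the indicator of a set $S$. This set is nonempty since $\Phi$ is injective.

For large $k$, $j$ equals $k$ on $S$ and is bounded elsewhere. So every route contains $S$, and every non-leaf member of $S$ has a child in $S$. Descending from the highest member of $S$ gives a path $P\subseteq S$ to $x$. It is a final segment of every route, so $S=P$. Thus $\Phi\mathbf 1_{P'}=\mathbf 1_P$.

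Next we show that $\Phi e_f$ has entries in $\{0,1\}$ for each $f\in V'^\circ$. If $f$ is a leaf, then $\{f\}$ is a path and we are done. Otherwise $e_f=\mathbf 1_{P'\cup\{f\}}-\mathbf 1_{P'}$ for every path $P'$ whose top is a child of $f$, so the entries lie in $\{-1,0,1\}$.

Suppose that $(\Phi e_f)_v=-1$, and write $\ell(s)=(\Phi s)_v$. Then $\ell(\mathbf 1_{P'})=1$ for every such $P'$. By Lemma 10, $\ell$ maps any sequence of exponents of $A'_f$ to a near-triangular sequence. There are two cases.

- If $f$ has an admixed child, Lemma 3(2) shows that $\lambda_k-\lambda_{k-1}=k-1$ is near-triangular. This contradicts Lemma 4(3).
- Otherwise $f$ has two non-admixed children, by (P2). Take paths $P'$ and $Q'$ from them, and put $c=\ell(\mathbf 1_{P'\cap Q'})-1$. We have $\lambda_{2k}=2\lambda_k+k^2$ and $\lambda_{2k}-\lambda_{2k-2}=4k-3$. By Lemma 3(3), both $ck^2$ and $ck^2+4k-3$ are near-triangular. The first gives $c=0$ by Lemma 4(2), and then the second contradicts Lemma 4(3).

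So $\Phi$ has nonnegative integer entries. By symmetry so does $\Phi^{-1}$, and hence $\Phi$ is a permutation matrix.

The resulting bijection $V'^\circ\to V^\circ$ matches, for each leaf $x$, the paths to $x$ in the two graphs. The order of populations along a path is determined by the paths that it contains. The bijection therefore preserves arcs and leaf labels. It extends to the roots, whose children are the populations with no other parent. ∎

We can now prove the main result.

**Theorem 1.** *Two generic metric graphs on $\mathcal L$ have the same spectrum if and only if they are isomorphic. If their spectra are proportional, then they are isomorphic up to a common rescaling of $\theta$ and $\tau$.*

*Proof.* Isomorphic metric graphs clearly have the same spectrum. Conversely, let $\Xi=\Xi'$. By Propositions 7 and 11, we may assume that $G=G'$ and $t=t'$.

Let $P$ be a full path. Applying Proposition 8 to the pairs $(M,M')$ and $(M,M)$ gives two expressions for the same leading coefficient. So $(\gamma(P)/\gamma'(P))^k$ is eventually constant, and $\gamma(P)=\gamma'(P)$. Hence $\gamma=\gamma'$.

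Now write (4) as $\Xi=\sum_v\theta_v\Xi_v$, with $\Xi_\rho=A_\rho$ and $\Xi_v(\varphi)=A_v(\varphi)+\frac12t_v[p_1]\varphi_v$ otherwise. The $\Xi_v$ are the same for $M$ and $M'$, and take values in $\mathcal R$ because $t_v\in C$. Moreover, $\Xi_v$ involves $q_w$ only if $w$ is $v$ or a descendant of $v$.

Suppose that $\theta\neq\theta'$. Then the $\Xi_v$ are linearly dependent over $\mathbb C$, hence over the fraction field of $\mathcal R$. So $\sum_v\Delta_v\Xi_v=0$ for some $\Delta_v\in\mathcal R$, not all zero. Choose $u$ with $\Delta_u\ne0$ and $\Delta_w=0$ for all proper ancestors $w$ of $u$.

- If $u\ne\rho$, evaluate at $p_k(z_x)$, where $x$ ends a path from $u$. By Lemmas 3(1) and 9, $\Delta_u\Xi_u$ has an exponent with $u$-coordinate $\lambda_k+O(1)$. In all other summands this coordinate is bounded.
- If $u=\rho$, take two children $v,w$ of $\rho$ and evaluate at the polynomial of Lemma 3(3). Then $\Delta_\rho\Xi_\rho$ has an exponent whose $v$- and $w$-coordinates are both $\lambda_k+O(1)$. In every other summand, at least one of these coordinates is bounded.

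In both cases the sum is nonzero for large $k$, a contradiction. So $\theta=\theta'$, and then $\tau=\tau'$.

Finally, let $\Xi=c\,\Xi'$, where $c>0$ since heterozygosities are positive. Multiplying $\theta$ and $\tau$ by a constant multiplies the spectrum by that constant and leaves $q$ unchanged. Take $b>0$ transcendental over $\mathbb Q(a,q,a',q',c)$, and rescale $M$ by $b$ and $M'$ by $bc$. Both remain generic and their spectra become equal, so the first claim applies. ∎

For networks, Theorem 1 identifies the rooted topology. In particular, it identifies the semidirected network and its edge-based $\mu$-representation [1]. The second claim covers data sets that record only polymorphic sites.

## V. The spectrum-based distance

**Definition 5 (spectrum-based dissimilarity).** For metric graphs $M$ and $M'$ on $\mathcal L$, let
$$d_n(M,M')=\sum_{x,y\in\mathcal L}\bigl\|\xi^n_{xy}(M)-\xi^n_{xy}(M')\bigr\|_1.$$

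By Lemma 2, $d_n$ is continuous in the parameters, and remains so as inheritance probabilities or durations tend to 0. A network with a very weak hybrid edge is thus close to the network without it, a property sought in [1].

**Theorem 2.** *For every $m$ there is an integer $n(m)$ such that, for $n\ge n(m)$, $d_n$ is a distance on the isomorphism classes of generic metric graphs on $\mathcal L$ with at most $m$ populations.*

*Proof.* Only separation needs a proof. For fixed $G$ and $G'$, the differences $\Xi(\varphi)-\Xi'(\varphi)$ are polynomials in $(a,q,a',q')$. By Hilbert's basis theorem, finitely many of them generate the same ideal as all of them.

There are finitely many pairs of graphs with at most $m$ populations. Let $n(m)$ bound the degrees of all the test polynomials selected in this way. For $n\geq n(m)$ and any parameters, $d_n(M,M')=0$ then implies $\Xi=\Xi'$. For generic parameters, Theorem 1 applies. ∎

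So far both metric graphs were generic. We now remove this assumption on the competitor, provided that it has no more parameters than the truth. A *model* $\mathcal M$ is the set of metric graphs on a fixed $G$, with $\theta$ free and with $(\gamma,\tau)$ in a convex set that is open in its affine span. A molecular clock gives such constraints, as does fixing some inheritance probabilities to $\frac12$.

**Theorem 3.** *Let $\mathcal M$ and $\mathcal M'$ be models on $\mathcal L$ with $\dim\mathcal M'\le\dim\mathcal M$. For almost every $M\in\mathcal M$, every $M'\in\mathcal M'$ with the same spectrum as $M$ is isomorphic to $M$.*

*Proof.* The non-generic points of a model form a Borel set, which is null by Lemma 1 and Fubini's theorem. Let $D=\dim\mathcal M$. Let $r$ be the largest rank attained on $\mathcal M$ by the differentials of the analytic functions $\Xi(\varphi)$.

Near a point of rank $r$, there are local coordinates in which all these functions depend only on the first $r$ coordinates. If $r<D$, then by Fubini's theorem infinitely many generic points share a spectrum. This contradicts Theorem 1, since $G$ has finitely many automorphisms.

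So some $D$ test polynomials define a map $S:\mathcal M\to\mathbb R^D$ whose Jacobian determinant is not identically zero, and hence is nonzero almost everywhere. Preimages of null sets under $S$ are then null. The same test polynomials define a smooth map $S':\mathcal M'\to\mathbb R^D$. As $\dim\mathcal M'\le D$, it sends the non-generic points of $\mathcal M'$ to a null set.

Almost every $M$ is therefore generic and has $S(M)$ outside this null set. Any $M'$ with the same spectrum is then generic, and Theorem 1 applies. ∎

For binary networks on $\mathcal L$ with free inheritance probabilities, the dimension is an increasing function of the number of hybrid nodes. This holds both with and without a clock, and there are finitely many such networks for each number. So in either setting, for almost all parameters, a binary network is the unique one with the fewest hybrid nodes among those that produce its spectrum.

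## VI. Conclusion and extensions

With enough genomes per taxon, the complexity of a network is no obstacle to its identifiability from allele frequencies. Our proof does not say how many genomes are enough. The number $n(m)$ must grow with $m$, since a model of dimension $D$ requires at least $D$ spectrum entries. For a single population the bound is linear [20], and an explicit bound for networks remains open. We also give no efficient algorithm, and no bound on the number of sites needed for estimation.

Some condition on population sizes is necessary. On a tree with two leaves $x,y$ and all sizes equal, (4) shows that the folded spectrum depends on $t_x$ and $t_y$ only through their sum. Differences in size are thus what reveals the position of the root. We conjecture that with a common size and generic drift lengths, the spectrum still determines the semidirected network in the sense of [1], up to the position of a root of degree 2. Theorems 1 and 3 also leave open whether a non-generic graph with more parameters can imitate a generic one.

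Condition (P2) excludes size changes in the middle of an edge, and it cannot simply be dropped. Take the example of Section II with $\gamma_1=\gamma_2=\frac12$, and let sizes vary along the two parallel edges. By (1), these sizes affect the spectrum only through their sum at each drift distance from the hybrid node. A size change can then be moved from one edge to the other. We expect generic inheritance probabilities to remove this ambiguity.

Finally, part IV-A uses only the sparsity of the exponents, the size of the coefficients, and the presence of the path exponents. It may therefore extend to models with recurrent mutation, and so to species networks at deeper time scales.

## References

[1] M. Maxfield, J. Xu and C. Ané, "A dissimilarity measure for semidirected networks," arXiv:2405.16035, 2024.

[2] G. Cardona, F. Rosselló and G. Valiente, "Comparison of tree-child phylogenetic networks," *IEEE/ACM Trans. Comput. Biol. Bioinform.* 6, 2009.

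[3] G. Ribas, J. C. Pons and C. Ané, "A $\mu$-distance for binary semidirected orchard phylogenetic networks," arXiv:2605.06243, 2026.

[4] C. Solís-Lemus and C. Ané, "Inferring phylogenetic networks with maximum pseudolikelihood under incomplete lineage sorting," *PLoS Genet.* 12, 2016.

[5] H. Baños, "Identifying species network features from gene tree quartets under the coalescent model," *Bull. Math. Biol.* 81, 2019.

[6] E. Gross, L. van Iersel, R. Janssen, M. Jones, C. Long and Y. Murakami, "Distinguishing level-1 phylogenetic networks on the basis of data generated by Markov processes," *J. Math. Biol.* 83, 2021.

[7] J. Xu and C. Ané, "Identifiability of local and global features of phylogenetic networks from average distances," *J. Math. Biol.* 86, 2023.

[8] E. S. Allman, H. Baños and J. A. Rhodes, "Identifiability of species network topologies from genomic sequences using the logDet distance," *J. Math. Biol.* 84, 2022.

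[9] J. Brits, N. Holtgrefe, L. van Iersel and S. Martin, "On tree-network distinguishability and full identifiability of phylogenetic networks," arXiv:2607.12919, 2026.

[10] J. Cummings, M. Curiel, B. Currie, B. Kagy, U. Ranasinghe and J. A. Rhodes, "Identifiability of phylogenetic networks and quintet concordance factors," arXiv:2608.03544, 2026.

[11] A. K. Englander et al., "Identifiability of phylogenetic level-2 networks under the Jukes–Cantor model," preprint, 2025.

[12] E. S. Allman, C. Ané, H. Baños and J. A. Rhodes, "Beyond level-1: Identifiability of a class of galled tree-child networks," arXiv:2504.21116, 2025.

[13] E. S. Allman, H. Baños, J. D. Mitchell and J. A. Rhodes, "The tree of blobs of a species network: identifiability under the coalescent," *J. Math. Biol.* 86, 2023.

[14] C. Solís-Lemus, "Evolving view on phylogenetic networks," arXiv:2611.04149, 2026.

[15] R. N. Gutenkunst, R. D. Hernandez, S. H. Williamson and C. D. Bustamante, "Inferring the joint demographic history of multiple populations from multidimensional SNP frequency data," *PLoS Genet.* 5, 2009.

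[16] L. Excoffier et al., "Robust demographic inference from genomic and SNP data," *PLoS Genet.* 9, 2013.

[17] J. Kamm, J. Terhorst, R. Durbin and Y. S. Song, "Efficiently inferring the demographic history of many populations with allele count data," *J. Amer. Statist. Assoc.* 115, 2020.

[18] R. Maier et al., "On the limits of fitting complex models of population history to $f$-statistics," *eLife* 12, 2023.

[19] S. Myers, C. Fefferman and N. Patterson, "Can one learn history from the allelic spectrum?" *Theor. Popul. Biol.* 73, 2008.

[20] A. Bhaskar and Y. S. Song, "Descartes' rule of signs and the identifiability of population demographic models from genomic variation data," *Ann. Statist.* 42, 2014.

[21] A. RoyChoudhury, "Identifiability of a coalescent-based population tree model," arXiv:1304.3691, 2013.

[22] M. Kimura, "Solution of a process of random genetic drift with a continuous model," *Proc. Natl. Acad. Sci. USA* 41, 1955.

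[23] S. Tavaré, "Line-of-descent and genealogical processes, and their applications in population genetics models," *Theor. Popul. Biol.* 26, 1984.

[24] L. Bos and N. Levenberg, "Bernstein–Walsh theory associated to convex bodies and applications to multivariate approximation theory," *Comput. Methods Funct. Theory* 18, 2018.

[25] M. Laurent, "Équations diophantiennes exponentielles," *Invent. Math.* 78, 1984.

[26] L. E. Dickson, *History of the Theory of Numbers*, vol. II, Carnegie Institution, 1920.

[27] S. Mac Lane, "The universality of formal power series fields," *Bull. Amer. Math. Soc.* 45, 1939.
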